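\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\M}{\operatorname{M}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Hexagons with removed core and satellites]{A short proof of the formulas for hexagons with removed core and satellites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciucu and Fischer conjectured a product formula for the number of lozenge tilings of a hexagon with a triangular core and three triangular satellites removed. Assuming it, they found the asymptotics of the correlation of the four holes. We give a short, self-contained proof of their asymptotic theorem that needs no such assumption. The conjecture is proved on the way, without evaluating any determinant, and even and odd satellites are treated together. We also give a short proof of their formula for a hexagon with one off-center hole.
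\end{abstract}

\maketitle

\section{Introduction}

MacMahon's formula \cite{MacM} for the number of lozenge tilings of a hexagon has been extended to many hexagons with holes, for instance to those with a central triangular hole \cite{CEKZ}. Ciucu and Fischer \cite{CF} surrounded this hole, the core, by three equal satellites. Their aim was to test Ciucu's electrostatic conjecture \cite{ov} on non-collinear holes of odd size. Their main asymptotic result \cite[Theorem 2]{CF}\footnote{Numbers refer to the arXiv version of \cite{CF}.} confirms the predicted power law and gives the multiplicative constant.

The proof in \cite{CF} has three parts. The first is a relation between the number of all tilings and the cube of the number of rotationally invariant ones. This is \cite[Conjecture 1]{CF}, and we know of no earlier proof of it. The second is the count of the invariant tilings, obtained by Lai and Rohatgi \cite{LR} through the factorization theorem and Kuo condensation. The third is an asymptotic analysis, which depends on the parity of the satellites and, for odd satellites, on the size of the core modulo 3.

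We replace all three parts. The number of tilings is a product of three determinants, one for each cube root of unity. We show that all three are block triangular, with the same diagonal blocks up to scaling of rows and columns. This proves the conjecture. One telescoping identity then turns each block into a Vandermonde determinant, and the asymptotics takes a few lines. The other enumeration result of \cite{CF}, for a single off-center hole, was proved there by identification of factors. We obtain it from a Hankel determinant with a symmetric weight.

Several of the tools are known. The signs are Kasteleyn's \cite{Kas}, and the description of holes by monomials is that of Cook and Nagel \cite{CN}. The factorization over cube roots of unity occurs in \cite{Kup} and \cite{CEKZ}, and for even satellites in \cite[Section 7]{CF}. Our blocks are variants, with a gap in the column indices, of the determinants of Mills, Robbins and Rumsey \cite{MRR} and of Andrews and Burge \cite{AB}. Our column operations are close in spirit to the ${}_5F_4$ summations of Andrews \cite{AndP}, and the Vandermonde step is the one behind Krattenthaler's lemma \cite[Lemma 3]{Kr}. Hankel determinants and symmetric weights were applied to cored hexagons by Rosengren \cite{Ro1,Ro2}. The block triangular form of Section 4 appears to be new.

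\section{Statement of main results}

Let $n,a,b,k$ be non-negative integers with $a$ even and $2k\le n$. Take the hexagon whose sides alternate between $n$ and $n+a+3b$, the top side being $n$. Remove the central up-pointing triangle of side $a$. Remove also the up-pointing triangle of side $b$ whose apex lies $2k$ rows below the midpoint of the base of the core, and its two rotations by $120^\circ$. What remains is $S_{n,a,b,k}$.

Let $\M$ count lozenge tilings, and let $\M_r$ count those invariant under rotation by $120^\circ$. Let $\overline{\M}$ and $\overline{\M}_r$ be these counts divided by their values at $k=0$. Those values are positive: at $k=0$ forced lozenges merge the four holes into one, and the rest splits into three congruent parallelograms. We write
\[
\alpha=a/2,\qquad \beta=b/2,\qquad N=n+b,\qquad (u)_h=\Gamma(u+h)/\Gamma(u).
\]
Our first result is \cite[Conjecture 1]{CF}.

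\begin{theo}\label{t1} We have
\[
\frac{\overline{\M}(S_{n,a,b,k})}{\overline{\M}_r(S_{n,a,b,k})^3}
=\left[\prod_{i=1}^k\frac{(a+6i-4)(a+3b+6i-2)}{(a+6i-2)(a+3b+6i-4)}\right]^2 .
\]
\end{theo}

The second determines $\overline{\M}_r$, and hence $\overline{\M}$. It stands in for the formulas of \cite{LR}.

\begin{theo}\label{t2}
Let $2k+2\le n$, $c=\alpha+3k$, $m_0=\lceil n/2\rceil$ and $m_1=\lfloor n/2\rfloor$. Then
\[
\frac{\M_r(S_{n,a,b,k+1})}{\M_r(S_{n,a,b,k})}
=\frac{(\alpha+k+1)_b\,(c+2)_{3\beta}^2}{(k+1)_\beta^2\,(c+1)_b(c+2)_b(c+3)_b}\,E_n,
\]
where
\[
E_n=\frac{4^{-b}(\alpha+N-k)_b\,(\alpha+N+k+1)_b}
{(m_0-k-\frac12)_\beta(m_1-k+\frac12)_\beta(\alpha+b+m_0+k+1)_\beta(\alpha+b+m_1+k+1)_\beta}.
\]
\end{theo}

The correlation of the four holes is $\omega(a,b,k)=\lim_{n\to\infty}\overline{\M}(S_{2n,a,b,k})$. Let $G$ be the Barnes function, so that $G(1)=1$ and $G(u+1)=\Gamma(u)G(u)$. Set $\Phi_h(u)=G(u+h+1)/G(u+1)$.

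\begin{theo}\label{t3}
For all $k\ge0$,
\begin{equation}\label{exact}
\omega(a,b,k)=\frac{\Phi_\beta(0)^6}{\Phi_{3\beta}(\alpha)^2}\cdot
\frac{\Phi_b(\alpha+k)^3}{\Phi_\beta(k)^6}\cdot
\frac{\Phi_{3\beta}(\alpha+3k)^2}{\Phi_b(\alpha+3k)^3}.
\end{equation}
In particular, as $k\to\infty$,
\begin{equation}\label{asym}
\omega(a,b,k)\sim
\left[\frac{G(\frac a2+1)}{G(\frac a2+\frac{3b}2+1)}\right]^2
\left\{3^{b^2/4}\,G\!\left(\tfrac b2+1\right)^2k^{b(a+b)/2}\right\}^3 .
\end{equation}
\end{theo}

Formula \eqref{asym} is \cite[Theorem 2]{CF} with its hypothesis removed.

For the last result, and in Section 7, let $n=n_1+n_2+n_3$, and assume that the $n_i$ and the $u_i=n-2n_i$ are non-negative integers. From an up-pointing triangle of side $n+a$, with $a$ even, cut off corners of sides $n_1,n_2,n_3$. Remove the up-pointing triangle of side $a$ that lies, for each $i$, at a distance of $n_i$ rows from the side opposite the $i$th corner. Call the result $S_{n_1,n_2,n_3,a}$. Put
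\[
H(s)=0!\,1!\cdots(s-1)!,\qquad H^*(s,u)=H(s+\lfloor u/2\rfloor)\,H(s+\lceil u/2\rceil).
\]

\begin{theo}\label{t4} We have
\begin{equation}\label{off}
\M(S_{n_1,n_2,n_3,a})=\frac{H(\alpha)^2H(a+n)H^*(a,n)}{H^*(\alpha,n)}
\prod_{i=1}^3\frac{H(\alpha+n_i)^2H^*(0,u_i)}{H(n_i)H(a+n-n_i)H^*(\alpha,u_i)} .
\end{equation}
\end{theo}

This is a symmetric form of \cite[Theorem 7]{CF}; Remark~\ref{match} gives the translation. Section 7 uses nothing from Sections 3--6 beyond the labels and the sign rule of Section 3.1.

\section{A determinantal formula for $\M(S_{n,a,b,k})$}

\subsection{Monomials and signs}
The region $S=S_{n,a,b,k}$ lies in an up-pointing triangle $\mathcal T$ of side $3N+a$. Label the unit triangles of $\mathcal T$ by monomials $x^\xi y^\eta z^\zeta$ with $\xi,\eta,\zeta\ge-N$, where $\xi+N$, $\eta+N$, $\zeta+N$ count the rows between the unit triangle and the three sides. Up-pointing triangles have degree $a-1$ and down-pointing ones have degree $a-2$. The neighbors of a down-pointing $v$ are $xv,yv,zv$. Rotation acts by $(\rho F)(x,y,z)=F(y,z,x)$. Each removed triangle consists of the multiples of one monomial, its generator. Up to rotation the generators are
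\[
1\ \ \text{(core)},\qquad (xy)^{\alpha+k}z^{-2k-b}\ \ \text{(satellite)},\qquad x^{a+n+2b}(yz)^{-N}\ \ \text{(corner)}.
\]

In the half-plane $\zeta<-2k-b$, a zigzag lattice path separates the unit triangles with $\xi>\eta$ from those with $\xi\le\eta$. We call this path and its two rotations the \emph{cuts}. For $b>0$ each cut joins a satellite to the boundary of $\mathcal T$. The up-pointing triangles along the first cut have $\xi,\eta\ge\alpha+k$, so those along the other two have $\zeta\ge0$.

For $u$ up-pointing and $v$ down-pointing, let $K(u,v)=(-1)^b$ if they share a side on a cut, $K(u,v)=1$ if they share any other side, and $K(u,v)=0$ otherwise. Let $K$ be the matrix of these numbers for $u,v$ in $S$. For $\theta^3=1$ let $K_\theta$ be the matrix with entries $\sum_{\nu=0}^2\theta^\nu K(u,\rho^\nu v)$, where $u,v$ run over representatives of the $\rho$-orbits in $S$.

\begin{lem}\label{l1}
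$\M(S)=\prod_{\theta^3=1}|\det K_\theta|$ and $\M_r(S)=|\det K_1|$.
\end{lem}

\begin{proof}
Two tilings differ along disjoint cycles of the dual hexagonal lattice. Suppose one of these has length $2l$ and encloses $V$ vertices and $s$ satellites. Euler's formula gives $l-1\equiv V\pmod 2$. The enclosed vertices that belong to $S$ are matched among themselves, the core has $a^2$ vertices, and a satellite has $b^2$. So $V\equiv bs$. The entries of $K$ along the cycle have product $(-1)^{bs}$, which cancels the sign $(-1)^{l-1}$ of the cyclic permutation. Hence all tilings contribute the same sign to $\det K$, and $\M(S)=|\det K|$. As $K$ is block circulant, the first formula follows.

The terms in the full expansion of $\det K_1$ correspond to the invariant tilings. A permutation commuting with a free action of $\Z/3$ has the same sign as the permutation it induces on the orbits. So each term equals the corresponding term of $\det K$, and again all signs agree.
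\end{proof}

\subsection{Reduction to order $n$}
Let $\Res F$ be the coefficient of $t^{-1}$ in $F(1-t,-1,t)$. It vanishes on multiples of $x+y+z$. For $p\in\Z$ and real $\xi,\eta$ with $\xi+\eta=p-1$,
\begin{equation}\label{res}
\Res\bigl[x^\xi(-y)^\eta z^{-p-1}\bigr]=(-1)^p\binom\xi p=\binom\eta p .
\end{equation}
This has two consequences.
\begin{enumerate}
\item[(a)] The residue \eqref{res} is $0$ if $p<0$, or if $\xi$ and $\eta$ are non-negative integers.
\item[(b)] Let $F=(-xy)^\tau P$ be homogeneous of degree $-2$, with $2\tau\in\Z$ and $P$ a Laurent polynomial. Interchanging $x$ and $y$ in $P$ multiplies $\Res F$ by $-(-1)^{2\tau}$.
\end{enumerate}
From now on, interchanging $x$ and $y$ leaves $(-xy)^\tau$ fixed.

For $e\in\{0,1\}$, with $m_0=\lceil n/2\rceil$ and $m_1=\lfloor n/2\rfloor$, define
\[
I_e=\{0,\dots,k-1\}\cup\{\beta+k,\dots,\beta+m_e-1\},\qquad
g_{i,e}=z^{2i+e}(-xy)^{-\alpha-i-1}.
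\]
We call the first $k$ indices \emph{inner} and the others \emph{outer}. The outer ones are half-integers if $b$ is odd. The numbers $2i+e$ with $i\in I_e$ run once through
\[
\mathcal J=\{0,\dots,N-1\}\setminus\{2k,\dots,2k+b-1\}.
\]
Let $\Psi$ consist of the $n$ functions $xg_{i,0}$ $(i\in I_0)$ and $g_{i,1}$ $(i\in I_1)$. Let $\mathcal F$ consist of the $n$ monomials $x^{a+n+2b}(yz)^{-N}y^jz^{n-1-j}$, $0\le j<n$. These are the triangles of one corner that border $S$. Set
\[
\langle f,\psi\rangle_\theta=\Res\bigl[f(x,y,z)\,\psi(x,y,z)-\theta f(x,z,y)\,\psi(y,x,z)\bigr].
\]

\begin{lem}\label{l2}
$|\det K_\theta|=\bigl|\det\bigl(\langle f,\psi\rangle_\theta\bigr)_{f\in\mathcal F,\,\psi\in\Psi}\bigr|$.
\end{lem}

\begin{proof}
\emph{Step 1: row combinations.} For a unit triangle $w$ let $\varepsilon(w)=1$ if $\xi>\eta$, and $\varepsilon(w)=(-1)^b$ otherwise. For up-pointing $u$ put $\lambda_\psi(u)=\Res(u\psi)$ if $\psi$ has an inner index, and $\lambda_\psi(u)=\varepsilon(u)\Res(u\psi)$ if it has an outer one. We claim that $\lambda_\psi$ vanishes on the core and the satellites, and that
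\begin{equation}\label{harm}
\sum_{u\in\mathcal T}\lambda_\psi(u)K(u,v)=0\qquad\text{for every down-pointing }v\in\mathcal T.
\end{equation}
In the inner case, (a) gives $\lambda_\psi(u)=0$ if $\zeta\ge0$ or if $\xi,\eta\ge\alpha+k$. This covers the core, the satellites and the triangles along the cuts. So the sum is $\Res[(x+y+z)v\psi]=0$. In the outer case, $\lambda_\psi(u)=0$ unless $\zeta<-2k-b$. For such $u$ we have $\varepsilon(u)K(u,v)=\varepsilon(v)$ whenever $v$ is a neighbor. So the sum is $\varepsilon(v)\Res[(x+y+z)v\psi]=0$.

\emph{Step 2: a triangular block.} Pair each down-pointing $v\in S$ that has $\xi\ge\eta$ and $\xi>\zeta$ with $xv$, and extend this rule by rotation. Since $\xi=\eta=\zeta$ occurs only in the core, every $v\in S$ gets one partner. The partner is not in the core or a satellite, because the largest exponent of each of their generators occurs at least twice. It is in a corner exactly when $v$ is a rotation of some $f/x$ with $f\in\mathcal F$. We leave those $v$ unpaired.

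The paired up-pointing triangles of $S$ are those with $\xi>\eta$ and $\xi>\zeta+1$, and their rotations. So the unpaired ones are the rotations of
\[
s_j=x^{\alpha+\lfloor j/2\rfloor}y^{\alpha+\lceil j/2\rceil}z^{-j-1},\qquad j\in\mathcal J .
\]
Any neighbor of $v$ in $S$ other than its partner is either unpaired or has a smaller value of $\xi^2+\eta^2+\zeta^2$ than the partner. Hence the paired rows and columns of $K$ form a triangular block with diagonal entries $\pm1$.

\emph{Step 3: elimination.} Let $\psi$ have indices $(i,e)$. Then $\lambda_\psi(s_j)$ is $0$ for $j<2i+e$ and $\pm1$ for $j=2i+e$. Also $\lambda_\psi$ vanishes at every $\rho s_j$ and $\rho^2s_j$. Replace row $s_{2i+e}$ of $K$ by $\sum_{u\in S}\lambda_\psi(u)K(u,\cdot)$, and treat its rotations likewise. This is a triangular operation with diagonal entries $\pm1$. By Step 1, the new row is $0$ in all paired columns and is $-\lambda_\psi(\rho^\nu f)$ in column $\rho^\nu(f/x)$. Both this operation and the block of Step 2 are compatible with $\rho$. Therefore
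\[
|\det K_\theta|=\Bigl|\det\Bigl(\sum_{\nu=0}^2\theta^\nu\lambda_\psi(\rho^\nu f)\Bigr)_{f,\psi}\Bigr| .
\]
Here $\lambda_\psi(f)=\Res(f\psi)$, and $\lambda_\psi(\rho^2f)=0$ by (a). Finally, by (b),
\[
\lambda_\psi(\rho f)=(-1)^{2i}\Res[f(y,z,x)\psi(x,y,z)]=-\Res[f(x,z,y)\psi(y,x,z)].\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{t1}}

For $A>0$ and non-negative integers $j$ and $2i$, write $p=j-2i$ and $q=A+i+j$. Define
\[
U_A(j,i)=(q-p)\,\frac{\Gamma(p+q)}{p!\,\Gamma(q+1)}\quad(p\ge0),\qquad U_A(j,i)=0\quad(p<0).
\]
With $A_e=\alpha+1+e$ and $J_e=\{N-e-m_e,\dots,N-e-1\}$, set
\[
D_e=\bigl|\det\bigl(U_{A_e}(j,i)\bigr)_{j\in J_e,\,i\in I_e}\bigr|,\qquad
R_e=\frac{\prod_{j\in J_e}(2A_e+3j)}{\prod_{i\in I_e}(A_e+3i)} .
\]

\begin{prop}\label{p1}
$|\det K_1|=R_0D_0D_1$, and $|\det K_\theta|=R_1D_0D_1$ for $\theta\ne1$.
\end{prop}

\begin{proof}
We may compute modulo $x+y+z$. Let $f_{j,e}=x^{a+2j+1+e}(yz)^{-j-1-e}$ for $j\in J_e$. The ring $\Z[y,z]$ has the basis $1,y$ over its symmetric subring $\Z[x,yz]$. So in Lemma~\ref{l2} we may replace $\mathcal F$ by the $f_{j,0}$ and the $yf_{j,1}$. Define linear forms by
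\[
\begin{array}{lll}
\ell=(y-z)/2, & \ell'=(x-y)/2 & \text{if }\theta=1,\\[3pt]
\ell=(x+\theta y+\theta^2z)/\sqrt3, & \ell'=(x+\theta^2y+\theta z)/\sqrt3 & \text{if }\theta\ne1.
\end{array}
\]
Modulo $x+y+z$ we have $\ell=c_1y+c_2x$ and $\ell'=c_3x+c_4z$ with $|c_1|=|c_3|=1$. Moreover $xf_{j,1}=f_{j+1,0}$. Also $zg_{i,0}=g_{i,1}$, which either belongs to $\Psi$ or has $2i+1=N$ and pairs to zero with all of $\mathcal F$. So we may replace $yf_{j,1}$ by $\ell f_{j,1}$, and $xg_{i,0}$ by $\ell'g_{i,0}$, without changing the modulus of the determinant.

The forms were chosen so that
\[
\ell(x,y,z)\,\ell'(x,y,z)=\theta\,\ell(x,z,y)\,\ell'(y,x,z).
\]
Since $f_{j,e}$ is symmetric in $y,z$ and $g_{i,e}$ is symmetric in $x,y$, this gives $\langle\ell f_{j,1},\ell'g_{i,0}\rangle_\theta=0$. Thus the matrix is block triangular. Its diagonal blocks have entries $\Res(f_{j,e}\,g_{i,e}\,L_e)$ for $e=0,1$, where
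\[
L_0=\ell'(x,y,z)-\theta\ell'(y,x,z),\qquad L_1=\ell(x,y,z)-\theta\ell(x,z,y).
\]
Up to constant factors of modulus $1$,
\begin{equation}\label{swap}
(L_0,L_1)=(x-y,\ y-z)\ \text{ if }\theta=1,\qquad (L_0,L_1)=(y-z,\ x-y)\ \text{ if }\theta\ne1 .
\end{equation}

Take $A=A_e$. Then $f_{j,e}\,g_{i,e}=(-1)^{j+1+e}w$, where $w=x^{p+q-1}(-y)^{-q-1}z^{-p-1}$. By \eqref{res}, for $p\ge0$,
\[
(\Res xw,\ \Res yw,\ \Res zw)=(-1)^p\frac{\Gamma(p+q)}{p!\,\Gamma(q+1)}\,(p+q,\,-q,\,-p),
\]
and all three residues vanish for $p<0$. Now $q-p=A+3i$ and $p+2q=2A+3j$. So, up to a sign depending only on the column, the form $y-z$ gives the entry $U_A(j,i)$, and the form $x-y$ gives $\frac{2A+3j}{A+3i}\,U_A(j,i)$. The claim follows from \eqref{swap}.
\end{proof}

By Lemma~\ref{l1} and Proposition~\ref{p1},
\begin{equation}\label{cube}
\M(S)=(R_1/R_0)^2\,\M_r(S)^3 .
\end{equation}
When $k$ increases by one, the index $\beta+k$ in $I_e$ is replaced by $k$. With $c=\alpha+3k$, this multiplies
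\begin{equation}\label{Rstep}
R_e\ \text{ by }\ \frac{c+1+e+3\beta}{c+1+e},\qquad\text{and so}\qquad \frac{R_1}{R_0}\ \text{ by }\ \frac{(c+1)(c+2+3\beta)}{(c+2)(c+1+3\beta)} .
\end{equation}
The last fraction is the factor $i=k+1$ in Theorem~\ref{t1}. This proves the theorem; the next section shows that $\M_r(S)\ne0$. \hfill$\square$

\section{Proof of Theorem \ref{t2}}

Write $\mu_t=t(t+1)$, so that $\mu_t-\mu_s=(t-s)(t+s+1)$. We abbreviate $U_A$ to $U$, and read $1/p!$ as $0$ for negative integers $p$.

\begin{lem}\label{l3}
Let $A>0$ be irrational, and let $Z(j,i)=(2A+3j+1)\dfrac{\Gamma(p+q+1)}{(p+1)!\,\Gamma(q+1)}$. For every $\mu$,
\begin{multline*}
(j+1)(\mu-\mu_{A+j})\,U(j+1,i)-(A+j)(\mu-\mu_{A+2j})\,U(j,i)\\
=i(\mu-\mu_{A+2i-1})\,Z(j,i)+(A+i)(\mu-\mu_i)\,Z(j,i+1).
\end{multline*}
\end{lem}

\begin{proof}
All terms vanish if $p\le-2$. Otherwise divide by $\Gamma(p+q)/\bigl((p+1)!\,\Gamma(q+2)\bigr)$, and substitute $j=p+2i$ and $A=q-p-3i$. Both sides are linear in $\mu$. Comparing the coefficients of $\mu$ amounts to
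\begin{multline*}
(q-p)\bigl[(p+2i+1)(p+q)(p+q+1)-(q-i)(p+1)(q+1)\bigr]\\
=(p+2q+1)\bigl[i(p+q)(q+1)+(q-p-2i)p(p+1)\bigr].
\end{multline*}
Comparing the values at $\mu=\mu_i$, after cancelling $-(q-p)(p+q)(q+1)$, amounts to
\[
(p+2i+1)(q-2i)(p+q+1)-(q-i)(p+1)(p+q+2i+1)=i(p+2q+1)(q-p-2i-1).
\]
Both identities follow by comparing powers of $i$.
\end{proof}

\begin{lem}\label{l4}
Let $A>0$, $m'\in\{m-1,m\}$ and $L=b+m+m'-1$. Let $D(k)=|\det U(j,i)|$, with rows $b+m'\le j\le L$ and columns $i\in\{0,\dots,k-1\}\cup\{\beta+k,\dots,\beta+m-1\}$. For $0\le k<m$,
\[
D(k+1)=D(k)\,
\frac{(\frac{A+k}2)_\beta\,(A+3k)_{3\beta}}{(k+1)_\beta\,(A+3k)_b\,(\frac{A+3k+2}2)_\beta}\cdot
\frac{(m'+\frac{A+b-k}2)_\beta\,(m'+\frac{A+b+k+1}2)_\beta}{(m'-k+\frac12)_\beta\,(m'+A+b+k)_\beta}.
\]
\end{lem}

\begin{proof}
By continuity we may take $A$ irrational. Give the column $i_0$ the \emph{node} $\mu=\mu_{i_0}$ if it is inner, and $\mu=\mu_{A+2i_0-1}$ if it is outer. With this choice, the recurrence
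\begin{equation}\label{vrec}
i(\mu-\mu_{A+2i-1})\,v_i+(A+i-1)(\mu-\mu_{i-1})\,v_{i-1}=0\qquad(i\in i_0+\Z)
\end{equation}
has a solution with $v_{i_0}=1$ that is supported on $0\le i\le i_0$ in the inner case, and on $i\ge i_0$ in the outer case. Replace the column by $W(j)=\sum_iv_iU(j,i)$. This is a unitriangular operation, because $U(j,i)=0$ for $2i>j$ and $L<b+2m$. Multiply Lemma~\ref{l3} by $v_i$ and sum over $i$. The right side cancels by \eqref{vrec}, leaving
\begin{equation}\label{wrec}
(j+1)(\mu-\mu_{A+j})\,W(j+1)=(A+j)(\mu-\mu_{A+2j})\,W(j).
\end{equation}

No node equals $\mu_{A+2l}$ with $l\ge b+m'$. So we can run \eqref{wrec} backwards from $j=L$, and get
\[
W(j)=\widehat W\,P_j(\mu)\quad(b+m'\le j\le L),\qquad
\widehat W=W(L)\Big/\prod_{l=b+m'}^{L-1}(\mu-\mu_{A+2l}).
\]
Here the $P_j$ are polynomials of degree $m-1$ that do not depend on the column. Hence $D(k)$ is the modulus of the product of the numbers $\widehat W$, the Vandermonde determinant of the nodes, and a constant independent of $k$.

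Passing from $k$ to $k+1$ trades the outer column $\beta+k$ for the inner column $k$. Therefore $D(k+1)=D(k)\,\Pi_{\rm in}/\Pi_{\rm out}$, where for each of these two columns
\[
\Pi=\Bigl|\,\widehat W\prod_{l=0}^{k-1}(\mu-\mu_l)\prod_{l=k+1}^{m-1}(\mu-\mu_{A+b+2l-1})\Bigr| .
\]

It remains to simplify. Put $h=b+2k$. The node is $\mu=\mu_\sigma$, with $\sigma=k$ for the inner column and $\sigma=A+h-1$ for the outer one. Let
\[
\gamma(l)=2^l\,\Gamma\bigl(\tfrac{A+l-\sigma}2\bigr)\Gamma\bigl(\tfrac{A+l+\sigma+1}2\bigr),
\qquad\text{so that}\qquad \gamma(l+2)/\gamma(l)=\mu_{A+l}-\mu .
\]
Run \eqref{wrec} forwards from $j=s$, where $s=0$ for the inner column and $s=h$ for the outer one. This gives
\[
W(L)=W(s)\,\frac{s!\,\Gamma(A+L)}{L!\,\Gamma(A+s)}\cdot\frac{\gamma(2L)}{\gamma(2s)}\cdot\frac{\gamma(s)\gamma(s+1)}{\gamma(L)\gamma(L+1)} .
\]
Up to sign, the denominator of $\widehat W$ is $\gamma(2L)/\gamma(2b+2m')$, and the last product in $\Pi$ is $\gamma(b+2m-1)/\gamma(h+1)$. Since $\{L,L+1\}=\{b+2m-1,\,b+2m'\}$, we obtain
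\begin{equation}\label{Pi}
\Pi=\frac{\Gamma(A+L)}{L!}\cdot\frac{\gamma(2b+2m')}{\gamma(b+2m')}\cdot X,\qquad
X=\Bigl|\frac{s!\,W(s)\,\gamma(s)\gamma(s+1)}{\Gamma(A+s)\,\gamma(2s)\,\gamma(h+1)}\prod_{l=0}^{k-1}(\mu-\mu_l)\Bigr| .
\end{equation}
For the inner column $W(0)=v_0$, and \eqref{vrec} gives $v_0\prod_{l<k}(\mu-\mu_l)=\pm\frac{k!}{(A)_k}\frac{\gamma(2k+1)}{\gamma(1)}$. For the outer column $W(h)=1$, and $\prod_{l<k}(\mu-\mu_l)=\Gamma(A+3k+b)/\Gamma(A+k+b)$. Using the duplication formula in the second case, we find
\[
X_{\rm in}=\frac{2^{-b}\,k!}{\Gamma(A+k)\,(\frac{A+k+1}2)_\beta\,(\frac{A+3k+2}2)_\beta},\qquad
X_{\rm out}=\frac{\Gamma(k+\beta+1)\,\Gamma(A+3k+b)}{\Gamma(A+3k+3\beta)\,\Gamma(A+k+b)} .
\]
By the identity
\begin{equation}\label{dup}
(u)_b=2^b\,(\tfrac u2)_\beta\,(\tfrac{u+1}2)_\beta,
\end{equation}
the quotient $X_{\rm in}/X_{\rm out}$ is the first fraction in the statement. The quotient of the two middle factors in \eqref{Pi} is the second.
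\end{proof}

Apply Lemma~\ref{l4} to $D_0$ with $(A,m,m')=(\alpha+1,m_0,m_1)$, and to $D_1$ with $(A,m,m')=(\alpha+2,m_1,m_0-1)$. The two values of $A+2m'$ are $\alpha+n$ and $\alpha+n+1$, in some order. So by \eqref{dup} the two second fractions multiply to $E_n$, and the two first fractions multiply to
\[
\frac{(\alpha+k+1)_b\,(c+1)_{3\beta}(c+2)_{3\beta}}{(k+1)_\beta^2\,(c+1)_b(c+2)_b(c+3)_b}.
\]
The factor \eqref{Rstep} from $R_0$ turns $(c+1)_{3\beta}$ into $(c+2)_{3\beta}$. As $\M_r(S)=R_0D_0D_1$, Theorem~\ref{t2} follows. \hfill$\square$

\section{Proof of Theorem \ref{t3}}

Since $(u)_h\sim u^h$ as $u\to\infty$, we have $E_n\to1$ as $n\to\infty$. By Theorems~\ref{t1} and~\ref{t2}, the limit $\omega(a,b,k)$ therefore exists, and with $c=\alpha+3k$,
\[
\frac{\omega(a,b,k+1)}{\omega(a,b,k)}
=\frac{(\alpha+k+1)_b^3}{(k+1)_\beta^6}\cdot
\frac{\bigl[(c+1)_{3\beta}(c+2)_{3\beta}(c+3)_{3\beta}\bigr]^2}{\bigl[(c+1)_b(c+2)_b(c+3)_b\bigr]^3}.
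\]
Because $\Phi_h(u+1)=(u+1)_h\Phi_h(u)$, the right side of \eqref{exact} satisfies the same recurrence. Both sides equal $1$ at $k=0$, so \eqref{exact} holds.

Stirling's formula for $G$ \cite[\S5.17]{DLMF} states that
\[
\log G(u+1)=\tfrac{u^2}2\log u-\tfrac34u^2+\tfrac u2\log2\pi-\tfrac1{12}\log u+\text{const}+o(1),\qquad u\to\infty .
\]
For fixed $h$ and $s$ it gives $\Phi_h(u+s)\sim\bigl(\sqrt{2\pi}\,u^u\exp(-u)\bigr)^h\,u^{hs+h^2/2}$. The first factor on the right cancels within each of the last two fractions of \eqref{exact}. These fractions are thus asymptotic to $k^{3ab/2+3b^2/4}$ and $(3k)^{3b^2/4}$, respectively. The first fraction equals $G(\beta+1)^6G(\alpha+1)^2/G(\alpha+3\beta+1)^2$. Multiplying the three gives \eqref{asym}. \hfill$\square$

\section{The case $b=0$ for general $n_1,n_2,n_3$}

We need three sums of Dixon type. They are classical, and the proof is short.

\begin{lem}\label{l5}
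For integers $\delta,p\ge0$ let $c_i=\dfrac{(i+\delta)!}{i!\,(i+p)!}$ and $\Sigma_e(w)=\sum_{i+i'=w}(-1)^ic_ic_{i'}Y^e$, where $Y=(i'-i)/2$. Then $\Sigma_e(w)=0$ if $w-e$ is odd. For $e\in\{0,1,2\}$ and $w=2\kappa+e$ with $\kappa\ge0$,
\[
\Sigma_e(w)=\frac{\delta!\,(\kappa+e+\delta)!}{(w+p)!\,(\kappa+p)!}\cdot\frac{(p-\delta)(p-\delta+1)\cdots(p-\delta+\kappa-1)}{\kappa!}.
\]
\end{lem}

\begin{proof}
The first claim follows by swapping $i$ and $i'$. Since $i(i+p)c_i=(i+\delta)c_{i-1}$, for any function $\phi$ we have
\[
\sum_{i+i'=w}(-1)^ic_ic_{i'}(\tfrac w2-Y)(\tfrac w2+p-Y)\phi(Y)
=-\!\!\sum_{i+i'=w-1}\!\!(-1)^ic_ic_{i'}(\tfrac{w+1}2+\delta-Y)\phi(Y-\tfrac12).
\]
Taking $\phi=1$ and $\phi=Y$ gives
\begin{align*}
(w+p)\Sigma_1(w)&=(\tfrac{w+1}2+\delta)\Sigma_0(w-1)&&(w\text{ odd}),\\
(w+p)\Sigma_2(w)&=(\tfrac w2+1+\delta)\Sigma_1(w-1)&&(w\text{ even}),\\
\tfrac w2(\tfrac w2+p)\Sigma_0(w)&=\Sigma_1(w-1)-\Sigma_2(w)&&(w\text{ even}).
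\end{align*}
The formula follows by induction from $\Sigma_0(0)=(\delta!/p!)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
By symmetry assume $\delta=n_1-n_2\ge0$. Put $d=n+a$ and $m=u_1=n_3-\delta$. Label the unit triangles by ordinary monomials of degrees $d-1$ and $d-2$. The four holes then have generators $x^{d-n_1}$, $y^{d-n_2}$, $z^{d-n_3}$ and $x^{n_1}y^{n_2}z^{n_3}$. As $a$ is even, the proof of Lemma~\ref{l1} shows that the number $\M$ of tilings is $|\det K|$, with all non-zero entries of $K$ equal to $1$. This is the order of the cokernel of $K$, read as $0$ if infinite. The cokernel is the group of integral forms of degree $d-1$, modulo $x+y+z$ and the four generators.

Set $y=1$ and $z=-1-x$, and write forms as $\sum_{j=0}^{d-1}v_jx^j$. The multiples of the core generator are the kernel of the surjection onto $\Z^n$ given by the functionals
\[
v_j\quad(j<n_1\text{ or }j\ge d-n_2),\qquad \sum_j(-1)^j\binom jr v_j\quad(0\le r<n_3).
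\]
The multiples of the corner generators are spanned by the $n$ polynomials
\[
x^j\quad(j<n_2\text{ or }j\ge d-n_1),\qquad (1+x)^{d-1-r}\quad(0\le r<n_3).
\]
So $\M$ is the modulus of the determinant pairing these two lists. The coefficients of $(1+x)^{d-1-r}$ are $\binom{d-1}jP_r(j)$, where $P_r$ has degree $r$ and leading coefficient $\pm(d-1-r)!/(d-1)!$. Take out the leading coefficients of the $P_r$ and of the $\binom jr$. We may then use any monic polynomials of degrees $0,\dots,n_3-1$ in their place.

Subtracting the single coordinates restricts the sums to $n_1\le j<d-n_1$, and eliminates the indices $j<n_2$ and $j\ge d-n_2$. Choose the $P_r$ with $r\ge\delta$ to vanish at $n_2\le j<n_1$. Choose the replacements of the $\binom jr$ with $r\ge\delta$ to vanish at $d-n_1\le j<d-n_2$. The matrix is now block triangular. Two blocks are Vandermonde matrices on $\delta$ consecutive integers, one of them scaled by the $\binom{d-1}j$ with $n_2\le j<n_1$. Putting $j=n_1+i$ in the third block gives
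\begin{equation}\label{hank}
\M=\frac{H(d)\,H(d-n_1)\,H(n_2)\,H(\delta)^2}{H(d-n_2)\,H(d-n_3)\,H(n_1)\,H(n_3)}\,
\Bigl|\det_{0\le r,s<m}\Sigma_{r+s}(w)\Bigr|,
\end{equation}
with $p=n_1$ and $w=a+m-1$ in Lemma~\ref{l5}.

By parity, the last factor is $\Delta_{\lfloor m/2\rfloor}\Delta_{\lceil m/2\rceil}$, where
\[
\Delta_l=\Bigl|\det_{0\le r,s<l}\Sigma_{e+2r+2s}(w)\Bigr|,\qquad e=m+1-2l\in\{0,1,2\}.
\]
Here $\kappa=\alpha+l-1$, and $l\le n_2$ because $u_3\ge0$. In $\Delta_l$ replace $Y^{2r}$ by $(i+\delta+1)_r(i'+\delta+1)_r$, and $Y^{2s}$ by $(i+p-s+1)_s(i'+p-s+1)_s$. These are polynomials in $Y^2$ with leading coefficients $\pm1$. The $(r,s)$ entry becomes $\Sigma_e(w)$ with $(\delta,p)$ changed to $(\delta+r,n_1-s)$.

The first fraction in Lemma~\ref{l5} now factors out of the rows and columns. The second is the complete symmetric function $h_{n_2-1-r-s}$ of $\kappa+1$ ones. By the Jacobi--Trudi identity \cite[\S\S7.16, 7.21]{Stan}, the determinant of these is, up to sign, the number $B(l,n_2-l,\alpha)$ of plane partitions in an $l\times(n_2-l)\times\alpha$ box. MacMahon's formula says that
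\[
B(r,s,t)=\frac{H(r)H(s)H(t)H(r+s+t)}{H(r+s)H(r+t)H(s+t)} .
\]
Hence
\[
\Delta_l=B(l,n_2-l,\alpha)\,
\frac{H(\delta+l)\,H(\alpha+n_3)\,H(a+n_2+n_3-l)\,H(\alpha+n_1)}
{H(\delta)\,H(\alpha+\delta+m-l)\,H(d-n_1)\,H(\alpha+n_1+l)} .
\]
As $l$ takes its two values, $\delta+l$, $n_2-l$, $n_1+l$ and $n_2+n_3-l$ run through the floor and ceiling of $u_2/2$, $u_3/2$, $n/2$ and $n/2$, respectively. Substituting in \eqref{hank} gives \eqref{off}.
\end{proof}

\begin{rem}\label{match}
Write $s_+=\max(s,0)$. Use $H(a+s)=H(a)\,a!^s\prod_{t\ge1}(a+t)^{(s-t)_+}$ in \eqref{off}, and likewise with $\alpha$ for $a$. The factorials cancel, and we get $\M=B(n_1,n_2,n_3)\prod_{t\ge1}(1+a/t)^{\chi(t)}$, where
\[
\chi(t)=(n-2t)_+-\sum_i(n-n_i-t)_++
\begin{cases}(n-t)_+,&t\text{ odd},\\ \sum_i\bigl[(2n_i-t)_+-(u_i-t)_+\bigr],&t\text{ even}.\end{cases}
\]
The formula of \cite[Theorem 7]{CF} is $B(n_1,n_2,n_3)Q(a)/Q(0)$, where $n_1\le n_2\le n_3$ and $Q$ is made up of the sixteen products in \cite[(5.1)]{CF}. The first four give $a+t$, for odd $t$, the exponent
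\[
(2t-n)_+-\textstyle\sum_i(t-n+n_i)_++(t-n)_+.
\]
For even $t$, the eleventh and twelfth give $(t-2n_2)_+-2(t-n_2-n_3)_++(t-2n_3)_+$. The other ten give
\[
t-\textstyle\sum_i(t-u_i)_++(t-2n_1)_++(2t-n)_+-(t-n_1-n_2)_+-(t-n_1-n_3)_++(t-n_2-n_3)_+,
\]
as one reads off separately for $n\ge4n_1$ and $n<4n_1$. Since $s_+=s+(-s)_+$, the total exponent is $\chi(t)$ for both parities. So the two formulas agree.
\end{rem}

\section{Concluding remarks}

Theorem~\ref{t1} holds because changing the cube root of unity only exchanges the two linear forms in \eqref{swap}. The argument also gives the unnormalized relation \eqref{cube}. For example, $S_{2,0,1,1}$ has $D_0=D_1=2$, $R_0=8$ and $R_1=7/2$, so $\M_r=32$ and $\M=32\cdot14^2=6272$. Combined with the count for $k=0$ in \cite{CEKZ}, Theorems~\ref{t1} and~\ref{t2} give a product formula for $\M(S_{n,a,b,k})$ in all cases. We have not treated the second family $S'_{n,a,b,k}$ of \cite{CF}, whose satellites point away from the core.

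\end{document}
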